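\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Hr}{\mathcal{H}_{res}}

\begin{document}

\title{Edges of the fine structure for weakly interacting bosons in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak contact interactions split the degenerate levels of $N$ bosons in a two-dimensional isotropic harmonic trap. In units of the coupling, the first-order shifts are known to lie between $0$ and $N(N-1)/2$. We sharpen both ends of this statement for every excitation energy $E$ and angular momentum $M$, with no restriction to the lowest Landau level. At the bottom, we determine exactly when the bound is attained. There is no unshifted state for $E<N(N-1)$, there are exactly $N(N-1)/2+1$ for $E=N(N-1)$, all given in closed form, and there is at least one for every allowed $M$ at higher energies. We also find the lowest shift exactly for $E\le N$, and up to a constant factor for $N\le E\ll N^{3/2}$. At the top, we find the second highest shift and all of its eigenvectors for every $E$ and $M$. For $N\ge3$, it lies exactly $N/4$ below the highest one, except at maximal rotation, where the distance is $N/2$.
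\end{abstract}

\maketitle

\section{Introduction}

Noninteracting bosons in a harmonic trap have integer energy levels with large degeneracies, and a weak contact interaction of strength $g$ resolves each level $E$ into a fine structure $E+g\eps$. In two dimensions, this fine structure was analyzed for any particle number $N$ by Craps, De Clerck, Evnin and Khetrapal \cite{CDEK}. They identified the shifts $\eps$ with the eigenvalues of a quantum resonant Hamiltonian, which splits into finite blocks labelled by $N$, $E$ and the angular momentum $M$. They proved that
\beq
0\le\eps\le N(N-1)/2,
\label{old}
\eeq
and constructed states saturating the upper bound in every block. This leaves open which blocks reach the lower bound, and how far the rest of the spectrum lies from the upper one. We shall answer both questions for all $(N,E,M)$.

The sharper results we know of for general $N$ concern the Lowest Landau Level (LLL), that is, the blocks with $M=E$. There, the lowest shift for $2\le E\le N$ is $N(N-1)/2-NE/4$ \cite{BP,SW,HV}, and the corresponding states were studied further in \cite{DE,CDEP}. At larger $E$ one enters a mean-field regime with shifts of order $N^3/E$ \cite{LSY}. States with $\eps=0$, or zero modes, first appear at $E=N(N-1)$ in the form of the Laughlin state \cite{WGS}. Uniform gaps above the zero modes have recently been proved for several LLL Hamiltonians \cite{OAI,MR}. The LLL threshold comes from the fact that a symmetric holomorphic polynomial vanishing at coincident points is divisible by $\prod_{i<j}(z_i-z_j)^2$. This reasoning fails outside the LLL: the square of a planar Slater determinant is symmetric, vanishes at coincident points, and can have degree of order $N^{3/2}$ only.

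Our results are as follows, with $N\ge2$, $|M|\le E$ and $E-M$ even throughout.
\begin{enumerate}
\item[(i)] The $(N,E,M)$-block contains a zero mode if and only if either $E>N(N-1)$, or $E=N(N-1)$ and $E-M$ is divisible by 4. In the second case the zero mode is unique up to normalization.
\item[(ii)] The lowest shift $\eps_{min}(N,E)$ of the entire level equals $N(N-1)/2-NE/4$ for $2\le E\le N$. For all $E\ge1$,
\beq
\frac{4N^3}{9(E+N)}-\frac{E+N}2\ \le\ \eps_{min}(N,E)\ \le\ \frac{N^3}{E}+2N.
\label{twosided}
\eeq
\item[(iii)] For $N\ge3$, the second highest distinct shift in the $(N,E,M)$-block is
\beq
\frac{N(N-1)}2-\frac N4\quad\mbox{if }|M|<E,\ E\ge3,\qquad\quad
\frac{N(N-1)}2-\frac N2\quad\mbox{if }|M|=E\ge2.
\label{second}
\eeq
The remaining blocks contain only the shift $N(N-1)/2$.
\end{enumerate}

The key to (i) is an $SU(2)$ algebra of two-particle operators. One of its generators measures the energy difference of the two particles, while another determines their interaction. This yields an exclusion rule for entire oscillator shells. We exploit the rule through root configurations, an idea borrowed from quantum Hall theory \cite{BH,EPP}. For (ii), we write the resonant Hamiltonian as an average of operators with known integer spectra.

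For (iii), we use the fact that the resonant Hamiltonian is, up to normalization, the transition operator of the Kac walk for planar collisions conserving energy and momentum. The induction in $N$ that we employ is due to Carlen, Carvalho and Loss \cite{CCL}. Carlen, Geronimo and Loss \cite{CGL} made it sharp for three-dimensional collisions by treating a few low-degree polynomials separately. We follow their strategy and supply the planar estimates, which their theorem does not cover. The constants $1/4$ and $1/2$ in (\ref{second}) are known from the second variation of the classical Strichartz functional at a Gaussian, see \cite{GNO} and references therein. That local computation suggests the large $N$ behavior, whereas (\ref{second}) is exact at finite $N$ and at all energies.

Section II sets up a polynomial representation of the problem. Section III treats the bottom of the fine structure and section IV treats the top. We end with a discussion, followed by three appendices containing the more technical steps of the proofs.

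\section{Trapped bosons, pair projectors and partial exchanges}

With the normalization of \cite{CDEK} and the zero-point energy subtracted, the Hamiltonian is
\beq
\mathcal H=\frac12\sum_{i=1}^N\left(-\nabla_i^2+{\bf r}_i^2-2\right)+2\pi g\sum_{i<j}\delta({\bf r}_i-{\bf r}_j).
\eeq
The shifts $\eps$ are the eigenvalues of the resonant Hamiltonian $\Hr$, obtained by projecting the coefficient of $g$ on each unperturbed level.

Let $u_i$ and $v_i$ be the raising operators that give particle $i$ one unit of energy and $+1$ or $-1$ unit of angular momentum, respectively. States are polynomials in these variables acting on the ground state. Distinct monomials are orthogonal, and $u_i^\dagger=\del_{u_i}$, $v_i^\dagger=\del_{v_i}$. Bosonic states are symmetric under permutations of the pairs $(u_i,v_i)$. The $(N,E,M)$-block consists of symmetric polynomials of degree $p$ in the $u_i$ and degree $q$ in the $v_i$, where
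\beq
E=p+q,\qquad M=p-q.
\eeq
We call $(p,q)$ the bidegree.

The interaction of particles 1 and 2 is $\pi\delta({\bf r})$ with ${\bf r}=({\bf r}_1-{\bf r}_2)/\sqrt2$. It acts only on their relative oscillator, whose raising operators and angular momentum are
\beq
u=\frac{u_1-u_2}{\sqrt2},\qquad v=\frac{v_1-v_2}{\sqrt2},\qquad \ell_{12}=u\del_u-v\del_v.
\eeq
At fixed $E$, it therefore cannot change the energy of this oscillator. The normalized oscillator eigenfunctions vanish at the origin unless their angular momentum is zero, in which case $|\psi(0)|^2=1/\pi$. Hence
\beq
\Hr=\sum_{i<j}P_{ij},
\label{HP}
\eeq
where $P_{ij}$ is the orthogonal projector on $\ell_{ij}=0$. Thus $P_{12}$ retains the terms with equal powers of $u$ and $v$. This is the projector of \cite{HZ} used in \cite{CDEK} to prove (\ref{old}). A zero mode is a symmetric polynomial annihilated by every $P_{ij}$.

The symmetry generators of \cite{CDEK} become multiplication by
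\beq
Z_+=\sum_i u_i,\qquad Z_-=\sum_i v_i,\qquad \tilde W=\sum_i\tilde u_i\tilde v_i,
\eeq
where $\tilde u_i=u_i-Z_+/N$ and $\tilde v_i=v_i-Z_-/N$. These operators and their adjoints commute with every $P_{ij}$, as does the reflection $u_i\leftrightarrow v_i$. A polynomial annihilated by $Z_\pm^\dagger$ and $\tilde W^\dagger$ will be called primary. If $v_i$ is read as $\bar u_i$, primaries are the harmonic polynomials of $N-1$ complex relative coordinates, and $\tilde W$ is the squared radius. By the usual expansion in harmonics, every polynomial is uniquely a sum of descendants
\beq
Z_+^aZ_-^b\tilde W^cf_{abc},\qquad f_{abc}\ \mbox{primary}.
\label{desc}
\eeq
The $f_{abc}$ are symmetric if the original polynomial is.

We shall need one more form of (\ref{HP}). For $|s|=1$, the variables
\beq
\xi_i=(u_i+sv_i)/\sqrt2,\qquad \eta_i=(u_i-sv_i)/\sqrt2
\eeq
are, up to phases, the raising operators along two perpendicular axes. Let $X^s_{ij}$ be the partial exchange that swaps $\xi_i$ and $\xi_j$ and leaves all the $\eta$'s in place. Then $X^s_{12}$ fixes the center of mass of the pair and maps $u^av^b$ to $(-s)^{a-b}u^bv^a$. Consequently,
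\beq
P_{ij}X^s_{ij}=P_{ij},\qquad\quad \Hr=\oint_{|s|=1}\frac{ds}{2\pi i s}\,\sum_{i<j}X^s_{ij}.
\label{HX}
\eeq

\section{The bottom of the fine structure}

\subsection{Explicit zero modes}

The product $\prod_{i<j}(\xi_i-\xi_j)(\eta_i-\eta_j)$ is bosonic, but changes sign under every $X^s_{ij}$. By (\ref{HX}), it is a zero mode. With $\lambda=-s^2$, it is proportional to
\beq
\prod_{i<j}\left[(u_i-u_j)^2+\lambda(v_i-v_j)^2\right]=\sum_{r=0}^{N(N-1)/2}\lambda^r\,\Phi_r .
\label{Phi}
\eeq
Since $\lambda$ is an arbitrary phase, each $\Phi_r$ is a zero mode. It has $E=N(N-1)$ and $q=2r$, and setting $v_i=u_i$ shows that it does not vanish. The first member, $\Phi_0$, is the Laughlin state.

If $p+q>N(N-1)$, the even number $2\lfloor p/2\rfloor+2\lfloor q/2\rfloor$ is at least $N(N-1)$. We can then choose even $p'\le p$ and $q'\le q$ with $p'+q'=N(N-1)$, and $Z_+^{p-p'}Z_-^{q-q'}\Phi_{q'/2}$ is a zero mode of bidegree $(p,q)$. This proves the existence claims in (i). The converse requires more work.

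\subsection{Exclusion of neighboring shells}\label{shells}

Let $F\ne0$ be a homogeneous symmetric polynomial of two particles with $P_{12}F=0$. Write $F_{n_1n_2}$ for its part of degree $n_1$ in particle 1 and $n_2$ in particle 2. Define the spread of $F$ as the largest $n_2-n_1$ for which $F_{n_1n_2}\ne0$. We introduce
\beq
J_+=u_2\del_{u_1}-v_2\del_{v_1},\qquad J_-=u_1\del_{u_2}-v_1\del_{v_2},\qquad J_3=(n_2-n_1)/2,
\eeq
and claim the following:
\begin{enumerate}
\item[(a)] The spread of $F$ is at least 2.
\item[(b)] If it equals 2, then $J_-F_{n,n+2}$ is symmetric in the two particles.
\end{enumerate}

All the operators involved preserve the bidegree, so we may fix it to be $(p,q)$ and put $\mu=(p-q)/2$. The $J$'s generate $SU(2)$, with the $u$-polynomials carrying spin $p/2$ and the $v$-polynomials spin $q/2$. Each total spin $j=|\mu|,\ldots,(p+q)/2$ thus occurs once. Direct substitution gives
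\beq
\ell_{12}=\mu-J_1,\qquad J_1=(J_++J_-)/2.
\eeq
Therefore $P_{12}$ preserves each multiplet, and projects within it on the single vector $\chi=\sum_k\chi_k|j,k\rangle$ with $J_1\chi=\mu\chi$. Here $|j,k\rangle$ is the standard eigenbasis of $J_3$.

The exchange of the two particles is $e^{i\pi\ell_{12}}$. It is a rotation by $\pi$ times a phase, and maps $|j,k\rangle$ to $\sigma_j|j,-k\rangle$ with $\sigma_j=(-1)^{j-\mu}$. It fixes $\chi$, so that $\chi_{-k}=\sigma_j\chi_k$. The equation $J_1\chi=\mu\chi$ is a three-term recursion with nonzero off-diagonal coefficients, and hence two consecutive $\chi_k$ cannot both vanish. There are three cases.
\begin{itemize}
\item If $j$ is half-integer, then $\chi_{-1/2}=\pm\chi_{1/2}$, so $\chi_{1/2}\ne0$.
\item If $j$ is integer and $\sigma_j=1$, then $\chi_0\ne0$. This is trivial for $j=0$. Otherwise it follows from the $k=0$ equation, $\sqrt{j(j+1)}\,\chi_1=\mu\chi_0$.
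\item If $j$ is integer and $\sigma_j=-1$, then $\chi_0=0$, so $\chi_1\ne0$.
\end{itemize}

The components $\phi_k$ of $F$ in the same multiplet obey $\phi_{-k}=\sigma_j\phi_k$ and $\sum_k\chi_k^*\phi_k=0$, and they vanish when $2|k|$ exceeds the spread. For spread 1, this gives $\chi^*_{1/2}\phi_{1/2}=0$. For spread 0, it gives $\chi_0^*\phi_0=0$ if $\sigma_j=1$ and $\phi_0=0$ if $\sigma_j=-1$. In either case $F=0$, which proves (a).

For spread 2, we get $\chi_1^*\phi_1=0$ whenever $\sigma_j=-1$. Thus $F_{n,n+2}$ is a combination of the $|j,1\rangle$ with $\sigma_j=1$. The operator $J_-$ maps these to multiples of the symmetric vectors $|j,0\rangle$, which proves (b).

\subsection{The threshold energy}\label{threshold}

Let $f\ne0$ be a zero mode of $N$ particles with energy $E$. Decompose it into parts $f_{n_1\ldots n_N}$ of degree $n_i$ in particle $i$, and choose a nonzero part that maximizes $\sum_in_i^2$.

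Take any two particles $i$ and $j$, and a monomial in the other particles that occurs in this part. The coefficient $F$ of that monomial in the full polynomial $f$ is nonzero, homogeneous, symmetric in $i$ and $j$, and annihilated by $P_{ij}$. Its spread is exactly $|n_i-n_j|$, since a larger difference at fixed $n_i+n_j$ would increase $\sum_in_i^2$. By (a), any two of the $n_i$ differ by at least 2. Hence
\beq
E=\sum_in_i\ge0+2+\cdots+2(N-1)=N(N-1).
\eeq
All shifts of all lower levels are therefore strictly positive.

At $E=N(N-1)$, the chosen $n_i$ must be a permutation of $0,2,\ldots,2N-2$. A nonzero zero mode at this energy thus has a nonzero root $T=f_{0,2,\ldots,2N-2}$, and by linearity it is determined by its root. In Appendix~\ref{AppA} we use (b) to show that there is at most one root, up to a factor, when $q$ is even, and none when $q$ is odd. The $\Phi_r$ then form a basis of the zero modes at the threshold, and (i) follows.

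\subsection{Bounds on the lowest shift}

For small $E$, the LLL argument of \cite{HV} extends directly. The relative energy $e_{12}=u\del_u+v\del_v$ is even on bosonic states, and $P_{12}=1$ when it is zero. Hence $1-P_{ij}\le e_{ij}/2$. Since
\beq
\sum_{i<j}e_{ij}=\tfrac12\big(NE-Z_+Z_+^\dagger-Z_-Z_-^\dagger\big),
\eeq
we obtain, for every $M$,
\beq
\eps\ge N(N-1)/2-NE/4.
\label{linear}
\eeq
For $2\le E\le N$, the elementary symmetric polynomial of degree $E$ in the $\tilde u_i$ \cite{BP,SW} is annihilated by $Z_\pm^\dagger$ and contains only $e_{ij}=0$ and $e_{ij}=\ell_{ij}=2$. It therefore saturates (\ref{linear}).

For larger $E$ we use (\ref{HX}), and bound $\sum_{i<j}X^s_{ij}$ at fixed $s$. This is the sum of all transpositions in the group $S_N$ that permutes the $\xi_i$ alone. We need two standard facts about the irreducible representation with Young diagram $Y=(Y_1\ge Y_2\ge\cdots)$ \cite{Mac}. It first occurs in polynomials of $N$ variables at degree $D(Y)=\sum_i(i-1)Y_i$, and the sum of transpositions acts on it as the number
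\beq
c(Y)=\tfrac12\sum_iY_i(Y_i-1)-D(Y).
\eeq

The projector on type $Y$ preserves both the energy and the Bose symmetry. On a bosonic state, permuting the $\xi_i$ is the same as applying the inverse permutation to the $\eta_i$. A bosonic state of type $Y$ in the $\xi_i$ is thus also of type $Y$ in the $\eta_i$, and has $E\ge2D(Y)$. Averaging over $s$ gives
\beq
\eps_{min}(N,E)\ge\min\{c(Y):\ 2D(Y)\le E\}.
\label{Young}
\eeq

To estimate this minimum, put $\rho(t)=Y_{\lceil t\rceil}$ for $t>0$. Then
\[
\int\rho\,dt=N,\qquad \tau\equiv\int t\rho\,dt=D(Y)+\frac N2\le\frac{E+N}2,\qquad c(Y)=\frac12\int\rho^2dt-\tau.
\]
With $t_0=3\tau/N$, the Cauchy-Schwarz inequality gives
\[
\frac{2N}3\le\int_0^{t_0}\Big(1-\frac t{t_0}\Big)\rho\,dt\le\Big(\frac{t_0}3\int\rho^2dt\Big)^{1/2}.
\]
Hence $c(Y)\ge2N^3/(9\tau)-\tau$, which implies the lower bound in (\ref{twosided}).

For the upper bound, distribute the particles as evenly as possible over the LLL orbitals $a=0,\ldots,K-1$, with $K=\lfloor2E/N\rfloor+1$ and nonincreasing occupation numbers $\nu_a\le N/K+1$. This Fock state has energy at most $N(K-1)/2\le E$. The diagonal LLL interaction coefficients are $\binom{a+b}a2^{-a-b}$ \cite{CDEK}, and their sum over all $b\ge0$ is 2. Thus
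\beq
\langle\Hr\rangle\le\sum_{a,b}\binom{a+b}{a}2^{-a-b}\nu_a\nu_b\le2N\Big(\frac NK+1\Big)\le\frac{N^3}E+2N.
\eeq
Multiplication by $Z_+$ copies shifts to higher levels, so this also bounds $\eps_{min}(N,E)$. We have proved (ii).

\section{The top of the fine structure}

\subsection{Recursion in the particle number}

We measure the shifts from the top by means of
\beq
L_N=\frac{N(N-1)}2-\Hr=\sum_{i<j}(1-P_{ij}).
\eeq
Put $d=N-1$. The group $U(d)$ acts unitarily on the relative $u$-variables, and by the conjugate matrices on the relative $v$-variables. Its invariants are the polynomials in $Z_\pm$ and $\tilde W$, which $L_N$ annihilates. We call $\gamma_N$ a gap bound if $L_N\ge\gamma_N$ on all symmetric primaries of bidegree other than $(0,0)$. By (\ref{desc}), the same bound then holds on all symmetric polynomials orthogonal to the invariants. Evidently we may take $\gamma_2=1$.

We use the following facts about complex spherical harmonics for $d\ge2$ \cite{Folland}. The primaries of bidegree $(p,q)$, with no permutation symmetry imposed, form an irreducible representation of $U(d)$. The vectors in it fixed by the stabilizer of a unit vector $e\in\mathbb C^d$ are the multiples of one zonal harmonic. Normalized zonal harmonics whose poles have real scalar product $z$ have overlap $R^{(d-1)}_{pq}(z)$, where
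\beq
R^{(\beta)}_{pq}(z)=z^{p+q}\,{}_2F_1(-p,-q;\beta;1-z^{-2}).
\label{R}
\eeq

Let $\zeta_k$ be the normalized zonal harmonic whose pole points along the displacement of particle $k$ relative to the others. Particle permutations permute the $\zeta_k$. The $N$ poles are the vertices of a regular simplex, so that for $k\ne l$
\beq
\langle\zeta_k|\zeta_l\rangle=\kappa_{pq}\equiv R^{(d-1)}_{pq}(-1/d).
\eeq
Let $\Pi$ project on the invariants of the group $U(d-1)$ that acts on the relative variables of the first $N-1$ particles. On primaries of bidegree $(p,q)$, it is the projector on $\zeta_N$. For a normalized symmetric primary $f$ of this bidegree,
\beq
\langle f|\Pi|f\rangle=\frac1{N^2}\Big|\sum_k\langle\zeta_k|f\rangle\Big|^2\le\frac{1+d\,\kappa_{pq}}N.
\label{Pibound}
\eeq

All pairs contribute equally to $\langle L_N\rangle$, so $\langle L_N\rangle=\frac N{N-2}\langle L_{N-1}\rangle$. Expanding $f$ in monomials of the last particle shows that $\langle L_{N-1}\rangle\ge\gamma_{N-1}\langle1-\Pi\rangle$. We arrive at the form taken here by the recursion of \cite{CCL,CGL}:
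\beq
\langle f|L_N|f\rangle\ge\frac d{d-1}\,(1-\kappa_{pq})\,\gamma_{N-1}.
\label{rec}
\eeq

\subsection{The LLL sector}

When $q=0$, only polynomials independent of the $v_i$ enter (\ref{rec}), and we may use a gap bound for those alone. We claim that $N/2$ is such a bound. This holds for $N=2$. For $N\ge3$ and $p\ge1$, we have $\kappa_{p0}=(-1/d)^p\le1/d^2$, with equality only at $p=2$. By induction, (\ref{rec}) gives
\beq
\langle L_N\rangle\ge\frac d{d-1}\Big(1-\frac1{d^2}\Big)\frac d2=\frac N2,
\eeq
with strict inequality for $p\ne2$. The only symmetric primary with $p=2$ is $\sum_i\tilde u_i^2$. It saturates (\ref{linear}), and so has $L_N=N/2$. Thus the second highest state of an LLL block is $Z_+^{E-2}\sum_i\tilde u_i^2$. The case $p=0$ follows by reflection.

\subsection{Generic energy levels}

We now show by induction that, for $N\ge3$, $L_N>N/4$ on the symmetric primaries of every bidegree other than $(0,0)$, $(2,1)$ and $(1,2)$, while $L_N=N/4$ in the last two. By reflection and the preceding subsection, we may assume $p\ge q\ge1$. In this range, Appendix~\ref{AppB} establishes
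\begin{align}
d=2:&\qquad\kappa_{pq}<5/8\quad\mbox{unless }(p,q)=(2,1),\label{k2}\\
d\ge3:&\qquad\kappa_{pq}<1/d^2\quad\mbox{unless }(p,q)=(2,1),\ (2,2),\mbox{ or }(p,q)=(4,2)\mbox{ with }d=3.\label{k3}
\end{align}

Leave the exceptions aside for a moment. For $N=3$, (\ref{rec}) with $\gamma_2=1$ gives $\langle L_3\rangle\ge2(1-\kappa_{pq})>3/4$. For $N\ge4$, (\ref{rec}) with $\gamma_{N-1}=d/4$ gives
\beq
\langle L_N\rangle>\frac d{d-1}\Big(1-\frac1{d^2}\Big)\frac d4=\frac N4.
\eeq
The exceptions are treated in Appendix~\ref{AppC}. Bidegree $(2,1)$ contains a single symmetric primary, with $L_N=N/4$, and the other two cases have $L_N>N/4$. This closes the induction.

Together with (\ref{desc}), this identifies the two highest eigenspaces. The highest consists exactly of the polynomials in $Z_\pm$ and $\tilde W$, and has dimension $\min(p,q)+1$ in bidegree $(p,q)$. The next, with $L_N=N/4$, is spanned by the descendants of
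\beq
\sum_i\tilde u_i^2\tilde v_i\qquad\mbox{and}\qquad\sum_i\tilde u_i\tilde v_i^2.
\label{heat}
\eeq
These occur precisely when $p,q\ge1$ and $p+q\ge3$, with total multiplicity $\min(p-1,q)+\min(p,q-1)$. Finally, all symmetric polynomials with $p,q\le1$ are polynomials in $Z_\pm$ and $\tilde W$. We have proved (iii).

\section{Discussion}

We have determined in which blocks the lower bound in (\ref{old}) is attained, and the exact gap below the upper bound in every block. For $N\ge3$, the descendants of the condensate have $\eps=N(N-1)/2$, and all other eigenstates obey the sharp bound
\beq
\eps\le\frac{N(2N-3)}4,
\eeq
however high the level. At the other end, the first unshifted states appear at $E=N(N-1)$ and are given by (\ref{Phi}).

The latter statement has a meaning beyond perturbation theory. A noninteracting eigenstate is a zero mode exactly when its wavefunction vanishes at coincident particle positions, and it is then unaffected by contact interactions of any strength. Our result says that the higher Landau levels do not allow such a state below the Laughlin energy, although they supply $N(N-1)/2$ further states at exactly that energy.

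Several questions remain open. The lower bound in (\ref{twosided}) is positive only for $E+N<\frac{2\sqrt2}3N^{3/2}$. Between this scale and $N(N-1)$, we have shown that $\eps_{min}>0$ but have not determined its size. We have also not counted the zero modes above the threshold. Finally, one may ask whether the positive shifts stay uniformly away from zero outside the LLL. Any such gap must be small. For $N=3$, each $P_{ij}$ acts on primaries as the projector on one $\zeta_k$, so $\zeta_1+\zeta_2+\zeta_3$ has $\eps=1+2\kappa_{pq}$. By the first table of Appendix~\ref{AppB}, this equals $3/64$ in bidegree $(5,2)$.

\appendix

\section{Uniqueness of the zero modes at the threshold}\label{AppA}

We prove by induction that the $\Phi_r$ span the zero modes with $E=N(N-1)$. For $N=2$ these are spanned by $u^2$ and $v^2$, as claimed. Let $N\ge3$, put $k=N-2$, and let $f$ be a threshold zero mode of bidegree $(p,q)$ with root $T$.

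Expanding the two Vandermonde determinants in $\xi$ and $\eta$ shows that the root of (\ref{Phi}) is $\prod_i(u_i^2+\lambda v_i^2)^{i-1}$, since only the identity permutation contributes in each. The coefficient in $f$ of any monomial of degree $2k+2$ in particle $N$ is a threshold zero mode of $N-1$ particles. By the induction hypothesis,
\beq
T=\sum_rc_r\,T_r\;u_N^{2k+2-q+2r}v_N^{q-2r},\qquad\quad\sum_r\lambda^rT_r=\prod_{i=1}^{N-1}(u_i^2+\lambda v_i^2)^{i-1}.
\label{Tr}
\eeq
In the first sum, $r$ runs over the interval defined by $0\le r\le k(k+1)/2$ and $0\le q-2r\le2k+2$.

Fix a monomial in the first $N-2$ particles with even powers of all the $v_i$; no others occur in (\ref{Tr}). Its coefficient in $T$ has the form
\beq
\sum_at_a\;u_{N-1}^{2k-a}v_{N-1}^a\;u_N^{2k+2-b+a}v_N^{b-a},
\eeq
where $b$ has the parity of $q$. We have $t_a=0$ for odd $a$, and we set $t_a=0$ whenever an exponent is negative. Acting with $J_-$ for the last two particles produces the monomial containing $v_{N-1}^av_N^{b-a}$ with coefficient
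\beq
y_a=(2k+2-b+a)\,t_a-(b-a+1)\,t_{a-1}.
\eeq
By section~\ref{threshold}, statement (b) of section~\ref{shells} applies, and it says that $y_a=y_{b-a}$ for all $a$.

\subsection{Even $q$}

For even $a$, the relations $y_{a+1}=y_{b-a-1}$ and $y_{a+2}=y_{b-a-2}$ read
\[
(b-a)\,t_a=(a+2)\,t_{b-a-2},\qquad(2k+4-b+a)\,t_{a+2}=(2k-a)\,t_{b-a-2}.
\]
Together they give
\beq
(a+2)(2k+4-b+a)\,t_{a+2}=(2k-a)(b-a)\,t_a.
\label{trec}
\eeq
Suppose that $r$ and $r+1$ are both allowed in (\ref{Tr}). Then $T_r$ contains a monomial in which $v_{N-1}$ has exponent $a<2k$. Replacing one factor $u_{N-1}^2$ by $v_{N-1}^2$ gives a monomial of $T_{r+1}$. The corresponding $t_a$ and $t_{a+2}$ are fixed positive multiples of $c_r$ and $c_{r+1}$. Since $b-a=q-2r\le2k+2$, the coefficient on the left of (\ref{trec}) is nonzero, and $c_r$ determines $c_{r+1}$. The space of roots is thus at most one-dimensional, and $f$ is a multiple of $\Phi_{q/2}$.

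\subsection{Odd $q$}

For even $a$, put $a'=b-1-a$, which is also even. The relations $y_a=y_{a'+1}$ and $y_{a'}=y_{a+1}$ read
\beq
(2k+1-a')\,t_a+(a+1)\,t_{a'}=0,\qquad(a'+1)\,t_a+(2k+1-a)\,t_{a'}=0.
\eeq
The determinant of this system is $(2k+2)(2k+1-b)$. Hence all $t_a$ vanish unless
\beq
b=2k+1,\qquad\mbox{in which case}\qquad t_{2k}=-t_0.
\label{odd}
\eeq
In particular, all monomials of $T$ have the same total degree $q-2k-1$ in $v_1,\ldots,v_{N-2}$.

Let $N\ge4$. For $0<r<k(k+1)/2$, the monomials of $T_r$ do not all have the same degree in these variables, so $c_r=0$. The two extreme $T_r$ are single monomials, with the different degrees $0$ and $k(k-1)$, so at most one of them contributes. Then $T$ is a multiple of a single monomial with $a=0$ or $a=2k$, and (\ref{odd}) forces $T=0$.

For $N=3$, (\ref{odd}) leaves the possibility $p=q=3$ and $T\propto u_2^2u_3v_3^3-v_2^2u_3^3v_3$. This root is odd under $u_i\leftrightarrow v_i$, and hence so is $f$. Moreover $Z_\pm^\dagger f=0$, because there are no zero modes below the threshold. Read $(u_i,v_i)$ as $(z_i,\bar z_i)$. Then $f$ is a symmetric polynomial function of three points in the plane, invariant under translations and rotations and odd under reflections. It must vanish on collinear and on isosceles configurations. It is therefore divisible by the signed area and by the three differences of squared side lengths, which are four distinct irreducible indefinite quadratic forms. Their product has degree 8, while $f$ has degree 6. Hence $f=0$.

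\section{Bounds on the overlaps}\label{AppB}

We prove (\ref{k2}) and (\ref{k3}), assuming $p\ge q\ge1$. Binomial expansion shows that (\ref{R}) has the generating function
\beq
\sum_{p\ge0}h_p\,R^{(\beta)}_{pq}(z)\,s^p=\frac{(z-s)^q}{(1-zs)^{q+\beta}},\qquad h_p=\frac{(\beta)_p}{p!},
\label{gen}
\eeq
where $(\beta)_p$ is the rising factorial. This is the standard generating function of the Meixner polynomials.

\subsection{Five or more particles}

Let $d\ge4$, $\beta=d-1$ and $z=-1/d$. On the circle $|s|=1$ we have $|z-s|=|1-zs|$. Cauchy's formula, followed by Parseval's identity for $(1-zs)^{-\beta/2}$, gives
\beq
h_p|\kappa_{pq}|\le\int_0^{2\pi}\frac{d\theta}{2\pi}\,|1-ze^{i\theta}|^{-\beta}=\sum_{k\ge0}\left[\frac{(\beta/2)_k}{k!\,d^k}\right]^2\le\Big(1-\frac{\beta^2}{4d^2}\Big)^{-1}<\frac43.
\label{cauchy}
\eeq
Here we used $(\beta/2)_k/k!\le(\beta/2)^k$.

For $d\ge5$ and $p\ge4$, we have $h_p\ge(d-1)d(d+1)(d+2)/24\ge4d^2/3$, so $|\kappa_{pq}|<1/d^2$. For $d=4$ and $p\ge5$, we have $h_p\ge21$ and the bound in (\ref{cauchy}) is $64/55$, so $|\kappa_{pq}|<1/16$. For $d=p=4$, (\ref{R}) gives
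\[
\kappa_{41}=\frac{19}{4^5},\qquad\kappa_{42}=\frac{186}{4^6},\qquad\kappa_{43}=\frac{734}{4^7},\qquad\kappa_{44}=-\frac{754}{4^8},
\]
all below $1/16$. The remaining nonexceptional overlaps are negative for $d\ge4$:
\begin{align*}
&\kappa_{11}=-1/d,&&d^5\kappa_{32}=6d+5-6(d+1)^2(d-1)/d,\\
&d^4\kappa_{31}=-(3d+2),&&d^6\kappa_{33}=-(9d+8)-6(d+1)^2(d-1)(d-4)/d.
\end{align*}

\subsection{Three and four particles, $p\ge8$}

We first show that, for $p\ge1$, $0<|z|<1$ and all $q\ge0$,
\beq
R^{(1)}_{pq}(z)^2<\frac2{3\sqrt{p\,|z|(1-z^2)}}.
\label{unif}
\eeq
Since (\ref{R}) is symmetric in $p$ and $q$, (\ref{gen}) gives $\sum_qR^{(1)}_{pq}s^q=(z-s)^p/(1-zs)^{p+1}$. For $|w|=1$, it follows that
\begin{align}
G(w)\equiv\sum_q\big(R^{(1)}_{pq}\big)^2w^q&=\oint_{|s|=1}\frac{ds}{2\pi i}\,\frac{(z-ws)^p(zs-1)^p}{(1-zws)^{p+1}(s-z)^{p+1}}\nonumber\\
&=\frac1{(1-z^2w)^{2p+1}}\sum_{k=0}^p\binom pk^2\big[z^2(1-w)^2\big]^{p-k}\big[w(1-z^2)^2\big]^k.
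\end{align}
The residue at $s=z$ was evaluated with the substitution $t=(s-z)/(1-zws)$. This turns it into $(1-z^2w)^{-2p-1}$ times the coefficient of $t^p$ in $[z(1-w)-w(1-z^2)t]^p\,[z(1-w)t-(1-z^2)]^p$.

On the unit circle, $(1-w)^2=-w|1-w|^2$ and $|1-z^2w|^2=(1-z^2)^2+z^2|1-w|^2$. We may thus define an angle $\phi$ by
\[
\cos\frac\phi2=\frac{1-z^2}{|1-z^2w|},\qquad\sin\frac\phi2=\frac{|z||1-w|}{|1-z^2w|}.
\]
The Legendre polynomial has the expansion $\mathsf P_p(\cos\phi)=\sum_k\binom pk^2(-\sin^2\frac\phi2)^{p-k}(\cos^2\frac\phi2)^k$. It obeys Bernstein's inequality $|\mathsf P_p(\cos\phi)|<[2/(\pi p\sin\phi)]^{1/2}$ (Theorem 7.3.3 of \cite{Szego}). Therefore
\beq
|G(w)|=\frac{|\mathsf P_p(\cos\phi)|}{|1-z^2w|}\le\big[\pi p\,|z|(1-z^2)|1-w|\big]^{-1/2}.
\eeq
Each Fourier coefficient of $G$ is bounded by the mean of $|G|$ over the circle. The mean of $|1-w|^{-1/2}$ is $\sqrt\pi/\Gamma(3/4)^2$, and $\Gamma(3/4)^2=1.5016\ldots>3/2$. This proves (\ref{unif}).

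Now let $p\ge8$. For $d=2$, (\ref{unif}) at $z=-1/2$ gives $\kappa_{pq}^2<2/(3\sqrt3)<25/64$, as required. For $d=3$, (\ref{unif}) at $z=-1/3$ gives $(R^{(1)}_{pq})^2<\sqrt3/4<4/9$ for all $q$. From (\ref{gen}),
\beq
(1-z^2)(p+1)\,R^{(2)}_{pq}=R^{(1)}_{pq}-zR^{(1)}_{p,q+1},
\eeq
and hence $|\kappa_{pq}|<1/(p+1)\le1/9$.

\subsection{Three and four particles, $p\le7$}

By (\ref{gen}), the integers $A_{pq}=(-d)^{p+q}h_p\,\kappa_{pq}$ satisfy
\beq
A_{pq}=A_{p-1,q}+A_{p,q-1}-d^2A_{p-1,q-1},\qquad A_{p0}=h_p,\qquad A_{0q}=1.
\eeq
They also obey $h_qA_{pq}=h_pA_{qp}$, so each entry below follows from its neighbors in one step.

For $d=2$, where $h_p=1$, they are
\[
\begin{array}{c|rrrrrrr}
p\backslash q&1&2&3&4&5&6&7\\\hline
1&-2\\
2&-5&-2\\
3&-8&10&28\\
4&-11&31&19&-74\\
5&-14&61&-44&-194&-92\\
6&-17&100&-188&-206&478&1324\\
7&-20&148&-440&106&1408&820&-3656
\end{array}
\]
Thus $\kappa_{21}=5/8$, and all the other entries have $\kappa_{pq}<1/2$.

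For $d=3$, where $h_p=p+1$, they are
\[
\begin{array}{c|rrrrrrr}
p\backslash q&1&2&3&4&5&6&7\\\hline
1&-6\\
2&-21&19\\
3&-44&164&116\\
4&-75&485&-875&-2619\\
5&-114&1046&-4194&1062&25518\\
6&-161&1911&-11697&27111&43071&-149673\\
7&-216&3144&-25752&106632&-94296&-631608&162792
\end{array}
\]
The condition $\kappa_{pq}<1/9$ reads $(-1)^{p+q}A_{pq}<(p+1)\,3^{p+q-2}$. It fails only at $(2,1)$ and at $(4,2)$, where $\kappa_{42}=97/729$. This completes the proof of (\ref{k2}) and (\ref{k3}).

\section{The exceptional bidegrees}\label{AppC}

Symmetric translation-invariant polynomials are generated by the power sums $S_{ab}=\sum_i\tilde u_i^a\tilde v_i^b$, with $S_{10}=S_{01}=0$. To compute the action of $P_{12}$, we write $\tilde u_{1,2}=U\pm x$ and $\tilde v_{1,2}=V\pm y$. Then $1-P_{12}$ retains the terms with unequal powers of $x$ and $y$.

\subsection{Bidegree $(2,1)$}

The only candidate is $S_{21}$, which is nonzero for $N\ge3$. It is primary because no symmetric translation-invariant polynomial has bidegree $(1,0)$. We find
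\[
(1-P_{12})S_{21}=2x^2V=\tfrac14(\tilde u_1-\tilde u_2)^2(\tilde v_1+\tilde v_2),
\]
so that $L_NS_{21}=\frac14\sum_{i,j}(\tilde u_i-\tilde u_j)^2\tilde v_i=\frac N4S_{21}$.

\subsection{Bidegree $(2,2)$}

The primaries lie in the span of $A=S_{22}$, $B=S_{20}S_{02}$ and $\tilde W^2$. We have
\[
(1-P_{12})A=2U^2y^2+2x^2V^2,\qquad(1-P_{12})B=2x^2S_{02}+2y^2S_{20}-8x^2y^2.
\]
To sum over pairs, we use $\sum_{i<j}(\tilde u_i-\tilde u_j)^2=NS_{20}$ and
\[
\sum_{i<j}(\tilde u_i\pm\tilde u_j)^2(\tilde v_i-\tilde v_j)^2=NA+B\mp2\tilde W^2,
\]
together with their reflections. The result is
\beq
L_NA=\frac N4A+\frac14B-\frac12\tilde W^2,\qquad L_NB=-\frac N2A+\Big(N-\frac12\Big)B-\tilde W^2.
\eeq
Since $L_N\tilde W^2=0$ and $\tilde W^2$ is not primary, we may work modulo $\tilde W^2$. Every primary eigenvalue $\omega$ then solves
\beq
\omega^2-\frac{5N-2}4\,\omega+\frac{N^2}4=0.
\eeq
The left-hand side decreases for $\omega\le N/4$ and equals $N/8>0$ at $\omega=N/4$. Hence $\omega>N/4$.

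\subsection{Bidegree $(4,2)$ for four particles}

Let $f$ be a normalized symmetric primary with $N=4$ and $(p,q)=(4,2)$. Expand it in descendants of primaries of the first three particles, with coefficients depending on the fourth. Only three-particle bidegrees with $p'\le4$ and $q'\le2$ occur. Different $(p',q')$ give orthogonal subspaces preserved by $L_3$ and $\Pi$. On each of them, the internal angular momentum $m=\frac23(\ell_{12}+\ell_{13}+\ell_{23})$ equals $p'-q'$, and
\beq
L_3\ge\frac34(1-\Pi)+\frac1{12}(m-1).
\label{tilt}
\eeq
For $m\le1$, this follows from $\gamma_3=3/4$. For $2\le m\le4$, the right-hand side is at most 1, whereas $L_3\ge2(1-\kappa_{p'q'})>1$ by (\ref{rec}), the $d=2$ table and $\kappa_{p'0}=(-1/2)^{p'}$.

On a four-particle primary, $\sum_{i<j}\ell_{ij}=2(p-q)=4$. By symmetry, $\langle\ell_{ij}\rangle=2/3$ and $\langle m\rangle=4/3$. Combining (\ref{tilt}) with (\ref{Pibound}) and $\kappa_{42}=97/729$, we obtain
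\beq
\langle L_4\rangle=2\langle L_3\rangle\ge\frac98\Big(1-\frac{97}{729}\Big)+\frac1{18}=\frac{167}{162}>1,
\eeq
which is the required bound $L_4>N/4$.

\end{document}
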